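# A short proof of the Dudko–Grigorchuk theorem on diagonal actions of branch groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dudko and Grigorchuk proved that the symmetrized diagonal actions of a branch group give infinitely many perfectly non-free actions, indecomposable characters, II₁ factor representations and continuous ergodic invariant random subgroups. We give a short, self-contained proof. Its starting point is that a rigid stabilizer has an infinite orbit at every finite set that meets its support. Orbit counting then separates the characters and proves absolute non-freeness, both through one formula. A square-summability argument gives indecomposability and factoriality. The same proof gives a continuum of such objects for every countable weakly branch group on any spherically homogeneous tree.

## 1. Introduction

### Definitions

Let $T$ be a locally finite, spherically homogeneous rooted tree in which every vertex has at least two children. Write $V_n$ for its $n$-th level, $X$ for its boundary, $X_v$ for the set of rays through a vertex $v$, and $\mu$ for the uniform measure on $X$.

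For $G\le \operatorname{Aut}(T)$ and a clopen set $U\subset X$, let $G_U$ be the subgroup fixing $X\setminus U$ pointwise. Put $\operatorname{rist}(v)=G_{X_v}$. A group $G$ that is transitive on every level is *weakly branch* if every $\operatorname{rist}(v)$ is nontrivial. It is *branch* if every product $\prod_{v\in V_n}\operatorname{rist}(v)$ has finite index in $G$. Branch groups are weakly branch.

A *character* of $G$ is a positive definite class function equal to $1$ at the identity. It is *indecomposable* if it is an extreme point of the set of characters. An *invariant random subgroup* (IRS) is a conjugation-invariant probability measure on the space of subgroups of $G$. It is *continuous* if it has no atoms.

A measure-preserving action of a countable group $G$ on a standard probability space $(Y,\lambda)$ defines three objects:

- the character $\chi(g)=\lambda(\operatorname{Fix}(g))$;
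- the IRS $\phi$, which is the distribution of the stabilizer $\operatorname{St}(y)$;
- the *groupoid representation* $(\pi(g)f)(z,y)=f(g^{-1}z,y)$ on $L^2(\mathcal R)$, where

$$\mathcal R=\{(z,y):z\in Gy\},\qquad \|f\|^2=\int_Y\sum_{z\in Gy}|f(z,y)|^2\,d\lambda(y).$$

With all statements understood modulo null sets, the action is

- *totally non-free* if the sets $\operatorname{Fix}(g)$ generate the σ-algebra;
- *perfectly non-free* if the σ-algebra is generated by sets $A$ such that the subgroup acting trivially off $A$ has an infinite orbit at almost every point of $A$;
- *absolutely non-free* if every measurable set is approximated arbitrarily well in measure by sets $\operatorname{Fix}(g)$.

Two representations $\pi,\pi'$ are *quasi-equivalent* if $\pi(g)\mapsto\pi'(g)$ extends to an isomorphism of the von Neumann algebras they generate.

### Previous results

The following is the main theorem of [DG18], Theorem 19 in the arXiv numbering. We include the refinements stated in that paper's abstract and in its statements 15–18.

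**Theorem A (Dudko–Grigorchuk).** *Let $T$ be regular. Every weakly branch group acts absolutely non-freely on $(X,\mu)$.*

*Let $G$ be a countable branch group. For each $n\ge1$, its diagonal action on $X^n/\operatorname{Sym}(n)$, with the image of $\mu^n$, splits into countably many ergodic components of positive measure. As $\alpha$ ranges over the infinite set of all these components, for all $n$:*

1. *the actions are totally and perfectly non-free, and pairwise non-isomorphic;*
2. *the characters $\chi_\alpha$ are indecomposable and pairwise distinct;*
3. *the $\pi_\alpha$ are II₁ factor representations, no two of them quasi-equivalent;*
4. *the IRS $\phi_\alpha$ are continuous, ergodic and pairwise distinct.*

Later work enlarged these families. Bencs and Tóth [BT] obtained a continuum of continuous ergodic IRS in every weakly branch group, using Haar-random translates of closed subsets of $X$. Dudko and Grigorchuk [DG23] combined that construction with the non-freeness methods of [DG18]. They obtained a continuum of indecomposable characters for weakly branch groups on regular trees.

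### What is new

The contribution of this note is the proof. The table shows what it replaces.

| Step | In [DG18] | Here |
|---|---|---|
| Perfect non-freeness | Deduced from absolute non-freeness by two inductive approximation arguments | Lemma 1, directly and at every point |
| Absolute non-freeness | An inequality for permutation groups, an extremal choice of element, and an iteration | Lemma 2 applied to singletons |
| Distinctness | Absolute non-freeness, an induction over Boolean combinations, and two cases | Lemma 2 again |
| Factoriality and indecomposability | Identification of $\pi(G)''$ with the algebra of the orbit relation, then a theorem of Feldman and Moore [FM] | Lemma 3, which needs neither |

No result of [DG18], [BT], [DG23] or [FM] is used. The degrees of the tree never enter, so they may be unbounded.

Apart from basic topology, measure theory and operator theory, we use one textbook fact. An infinite-dimensional factor with a faithful normal tracial state is of type II₁ and has no other tracial state [KR, Chapter 8].

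Several ideas are borrowed. The measures of Section 2 are those of [BT]. The first paragraph of the proof of Lemma 1 is the standard reason why boundary points have distinct stabilizers; see [BG]. Lemma 2 rests on the Cauchy–Frobenius counting argument. Lemma 3 adapts Murray and von Neumann's argument for groups with infinite conjugacy classes [MvN]. The same square-summability argument underlies Mackey's irreducibility criterion [Ma], which is applied to weakly branch groups in [BG].

## 2. Statement

Let $G$ be a countable weakly branch group, and let $K$ be its closure in the compact group $\operatorname{Aut}(T)$. By level transitivity and compactness, $K$ is transitive on $X$.

Let $\mathcal C$ be the set of nonempty closed subsets of $X$. A set $y\in\mathcal C$ is determined by its *shadows*

$$y_n=\{v\in V_n: X_v\cap y\ne\varnothing\},$$

and each shadow determines the earlier ones. The $K$-equivariant maps $y\mapsto y_n$ generate the usual compact metrizable topology on $\mathcal C$. For clopen $U\subset X$ put

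$$N_U=\{y\in\mathcal C: y\cap U=\varnothing\}.$$

We have $N_U\cap N_W=N_{U\cup W}$, and $v\notin y_n$ if and only if $y\in N_{X_v}$. So the sets $N_U$ form a π-system that generates the Borel σ-algebra of $\mathcal C$.

Let $\mathcal Y$ be the set of orbits $Y=KC\subset\mathcal C$ with $C$ finite or countably infinite. Theorem A needs only finite $C$.

Each $Y$ is compact and has a unique $K$-invariant probability measure $\lambda_Y$, the image of Haar measure under $k\mapsto kC$. The action of $G$ on $(Y,\lambda_Y)$ is ergodic. Indeed, a $G$-invariant $L^2$ function on $Y$ lifts to $L^2(K)$, where it is $K$-invariant by continuity of translation, and hence constant. Let $\chi_Y,\phi_Y,\pi_Y$ be the objects defined by this action.

**Theorem B.** *Let $G\le\operatorname{Aut}(T)$ be a countable weakly branch group.*

**(a)** *For every $Y\in\mathcal Y$, the action on $(Y,\lambda_Y)$ is totally and perfectly non-free, $\phi_Y$ is a continuous ergodic IRS, $\chi_Y$ is indecomposable, and $\pi_Y$ generates a II₁ factor.*

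**(b)** *Different $Y\in\mathcal Y$ give different characters, different IRS, non-isomorphic actions and representations that are not quasi-equivalent. The set $\mathcal Y$ has the cardinality of the continuum.*

**(c)** *The action on $(X,\mu)$ is absolutely non-free.*

**(d)** *If $G$ is branch, the spaces $(Y,\lambda_Y)$ consisting of $n$-element sets are exactly the ergodic components of $X^n/\operatorname{Sym}(n)$. There are countably many of them, and each has positive measure.*

Theorem B contains Theorem A. The proof of (c) does not use countability of $G$; see also Section 5.

## 3. Three lemmas

**Lemma 1.** *Let $y\in Y\in\mathcal Y$.*

*(i) Let $U\subset X$ be clopen. If $y\cap U=\varnothing$, then $G_U$ fixes $y$. Otherwise the orbit $G_Uy$ is infinite.*

*(ii) If $z\in Y$ and $z\neq y$, then the orbit $\operatorname{St}(y)z$ is infinite.*

*Proof.* First, $\operatorname{rist}(v)$ fixes no point $x\in X_v$. A nontrivial $g\in\operatorname{rist}(v)$ moves some vertex $w$ below $v$. Choose $h\in G$ taking $w$ to the vertex of $x$ on the same level. Both $w$ and $hw$ lie below $v$, so $hv=v$. Thus $hgh^{-1}$ lies in $\operatorname{rist}(v)$, and it moves $hw$ and therefore $x$.

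(i) The first assertion is clear. If $y\cap U$ is nonempty, it is a countable compact set and so has an isolated point $x$. For all large $n$, the vertex $v_n\in V_n$ of $x$ satisfies $X_{v_n}\subset U$ and $X_{v_n}\cap y=\{x\}$. Choose $g_n\in\operatorname{rist}(v_n)\le G_U$ moving $x$. The sets

$$g_ny=(y\setminus\{x\})\cup\{g_nx\}$$

differ from $y$ and converge to $y$. Hence there are infinitely many of them.

(ii) For some $n$ the shadows $z_n$ and $y_n$ differ. They have the same size, since $z\in Ky$, so there is a vertex $v\in z_n\setminus y_n$. By (i), $\operatorname{rist}(v)$ fixes $y$ and has an infinite orbit at $z$. ∎

The next formula recovers the measure from the character.

**Lemma 2.** *For every $Y\in\mathcal Y$ and every clopen $U\subset X$,*

$$\inf_{g\in G_U}\chi_Y(g)=\lambda_Y(N_U).$$

*Proof.* The inequality $\ge$ holds because $G_U$ fixes every point of $N_U$.

For the converse, let $Q_n$ be the finite group of permutations of $V_n$ induced by $G_U$. If $gy=y$, then $gy_n=y_n$. A minimum is at most an average, so the orbit–stabilizer theorem gives

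$$\inf_{g\in G_U}\chi_Y(g)\ \le\ \frac1{|Q_n|}\sum_{q\in Q_n}\lambda_Y\{y:qy_n=y_n\}\ =\ \int_Y\frac{d\lambda_Y(y)}{|Q_ny_n|}.$$

Here $Q_ny_n$ is the orbit of $y_n$ in the set of subsets of $V_n$.

For $y\in N_U$ the integrand equals $1$. For $y\notin N_U$ the orbit $G_Uy$ is infinite by Lemma 1. Finitely many distinct closed sets have distinct shadows at all large levels, so in this case $|Q_ny_n|\to\infty$. By bounded convergence the integral tends to $\lambda_Y(N_U)$. ∎

The third lemma does not involve trees.

**Lemma 3.** *Let a countable group $G$ act ergodically on a standard probability space $(Y,\lambda)$, preserving $\lambda$. Suppose that all orbits are infinite, and that $\operatorname{St}(y)z$ is infinite whenever $z\in Gy\setminus\{y\}$. Then $\chi$ is indecomposable, and $M=\pi(G)''$ is a II₁ factor whose trace $\tau$ satisfies $\tau(\pi(g))=\chi(g)$.*

*Proof.* Let $\xi\in L^2(\mathcal R)$ be the indicator function of the diagonal. Then $\pi(g)\xi$ is the indicator of the graph $\{(gy,y):y\in Y\}$, and $\langle\pi(g)\xi,\xi\rangle=\chi(g)$.

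The formula $(\rho(g)f)(z,y)=f(z,g^{-1}y)$ defines a unitary representation that commutes with $\pi$. Put $\sigma(g)=\pi(g)\rho(g)$. Then $\sigma(G)$ fixes $\xi$, and therefore

$$\sigma(h)\pi(g)\xi=\pi(hgh^{-1})\xi. \tag{1}$$

*Step 1: every $\sigma$-fixed vector $f$ is a multiple of $\xi$.* Since $G$ is countable, almost every $y$ satisfies $f(gz,gy)=f(z,y)$ for all $g\in G$ and $z\in Gy$. So, for almost every $y$, the function $f(\cdot,y)$ is square-summable and constant on the orbits of $\operatorname{St}(y)$. All these orbits except $\{y\}$ are infinite, so $f$ vanishes off the diagonal. The function $y\mapsto f(y,y)$ is $G$-invariant, and hence constant by ergodicity.

*Step 2: $\chi$ is indecomposable.* Let $\chi=t\psi+(1-t)\psi'$, where $\psi,\psi'$ are characters and $0<t<1$. For $a\in\mathbb C[G]$, the Cauchy–Schwarz inequality gives

$$|\psi(a)|^2\le\psi(a^*a)\le t^{-1}\chi(a^*a)=t^{-1}\|\pi(a)\xi\|^2.$$

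So there is a unique $f$ in the closed span of $\pi(G)\xi$ such that $\psi(g)=\langle\pi(g)\xi,f\rangle$ for all $g$. By (1), and because $\psi$ is a class function, each $\sigma(h)f$ has the same properties. Hence $f$ is $\sigma$-fixed. By Step 1, $\psi$ is a multiple of $\chi$. Both equal $1$ at the identity, so $\psi=\chi$.

*Step 3: $M$ is a II₁ factor.* The algebra $M$ commutes with $\rho(G)$ and with multiplication by bounded measurable functions $b(y)$. The vectors $b\rho(g)\xi$ span a dense subspace, because the countably many graphs of elements of $G$ cover $\mathcal R$. So $a\in M$ and $a\xi=0$ imply $a=0$. Thus $\tau(a)=\langle a\xi,\xi\rangle$ is a faithful normal state. It is tracial because $\chi$ is a class function.

If $a$ is central in $M$, it commutes with $\sigma(G)$, so $a\xi$ is $\sigma$-fixed. By Step 1, $a\xi=c\xi$ for a scalar $c$, and therefore $a=c$. So $M$ is a factor.

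If $M$ were finite-dimensional, it would be spanned by some $\pi(g_1),\dots,\pi(g_d)$. Applying these operators to $\xi$ would give $Gy=\{g_1y,\dots,g_dy\}$ for almost every $y$. The orbits are infinite, so $M$ is infinite-dimensional, and hence of type II₁. ∎

## 4. Proof of Theorem B

**(a)** The sets $Y\setminus N_U$ generate the σ-algebra of $Y$. By Lemma 1(i), $G_U$ acts trivially off $Y\setminus N_U$ and has only infinite orbits on it. This proves perfect non-freeness. It also shows that $Y\cap N_U=\bigcap_{g\in G_U}\operatorname{Fix}(g)$, which proves total non-freeness.

Taking $U=X$ shows that all $G$-orbits in $Y$ are infinite, so $\lambda_Y$ has no atoms. The equivariant Borel map $y\mapsto\operatorname{St}(y)$ is injective by Lemma 1(ii). Hence $\phi_Y$, like $\lambda_Y$, is ergodic and has no atoms.

By Lemma 1(ii), Lemma 3 applies. It gives the assertions about $\chi_Y$ and $\pi_Y$.

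**(b)** By Lemma 2, $\chi_Y$ determines $\lambda_Y$ on the generating π-system $\{N_U\}$. So it determines $\lambda_Y$ as a measure on $\mathcal C$, and hence it determines $Y$.

Each of the other objects determines $\chi_Y$. For the isomorphism class of the action this is clear. For the IRS, we have $\chi_Y(g)=\phi_Y\{H:g\in H\}$. For the quasi-equivalence class of $\pi_Y$, it follows from Lemma 3 and the uniqueness of the trace.

To count the orbits, fix $x\in X$. For each $n$ choose a ray $x^{(n)}$ whose last common vertex with $x$ is on level $n$. For $S\subset\mathbb N$, the set $C=\{x\}\cup\{x^{(n)}:n\in S\}$ is closed and countable. Its orbit determines $S$, because $S=\{n:|C_{n+1}|>|C_n|\}$. So $|\mathcal Y|=2^{\aleph_0}$.

**(c)** The orbit of a singleton is $(X,\mu)$. For a clopen set $U$ and $\varepsilon>0$, Lemma 2 gives $g\in G_U$ with

$$\operatorname{Fix}(g)\supset X\setminus U,\qquad \mu(\operatorname{Fix}(g))<\mu(X\setminus U)+\varepsilon .$$

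Clopen sets approximate every measurable set in measure, so the action is absolutely non-free.

**(d)** Tuples with a repeated coordinate form a null set. After discarding them, $X^n/\operatorname{Sym}(n)$ is the space of $n$-element subsets of $X$. Let $m_n$ be the image of $\mu^n$ on this space. It is $K$-invariant.

Take distinct points $x_1,\dots,x_n$, and a level $\ell$ at which they pass through distinct vertices. The group $L=\prod_{v\in V_\ell}\operatorname{rist}(v)$ has finite index in $G$, so its closure $\bar L$ has finite index in $K$. Thus $\bar L$ has finitely many orbits on $X$. These orbits are closed, and therefore also open.

The factors of $L$ move the points $x_i$ independently, so $L(x_1,\dots,x_n)=Lx_1\times\dots\times Lx_n$. Taking closures gives

$$\bar L(x_1,\dots,x_n)=\bar Lx_1\times\dots\times\bar Lx_n,$$

which is a nonempty open set. Hence every $K$-orbit $Y$ of $n$-element sets has $m_n(Y)>0$, and there are only countably many such orbits.

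The normalized restriction of $m_n$ to $Y$ is $K$-invariant. It therefore equals $\lambda_Y$, which is $G$-ergodic. So these orbits are the ergodic components. ∎

## 5. A remark on countability

The diagonal construction in [DG18] is made for countable groups. This restriction is inessential, provided we put the product σ-algebra on the space of subgroups and take $\pi_Y$ to be the GNS representation of $\chi_Y$.

Lemmas 1 and 2, ergodicity, and parts (c) and (d) do not use countability. For (a), let $G$ be any weakly branch group. Every element of $G$ lies in a countable weakly branch subgroup $G_0$ that is dense in $K$. To build $G_0$, adjoin to that element a countable dense subset of $G$ and one nontrivial element of each $\operatorname{rist}(v)$.

Total and perfect non-freeness pass from $G_0$ to $G$. The measure $\phi_Y$ is atomless because its image under $H\mapsto H\cap G_0$ is atomless. A convex decomposition of $\chi_Y$ is trivial on every such $G_0$, and hence on $G$. The GNS representation of an indecomposable character generates a finite factor [BH, Proposition 11.C.3]. This factor is infinite-dimensional, since the image of $G_0$ already spans an infinite-dimensional space. Part (b) then follows as before.

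## References

[BG] L. Bartholdi and R. Grigorchuk, *On parabolic subgroups and Hecke algebras of some fractal groups*, Serdica Math. J. 28 (2002), 47–90.

[BH] B. Bekka and P. de la Harpe, *Unitary Representations of Groups, Duals, and Characters*, Math. Surveys Monogr. 250, Amer. Math. Soc., 2020.

[BT] F. Bencs and L. M. Tóth, *Invariant random subgroups of groups acting on rooted trees*, Trans. Amer. Math. Soc. 374 (2021); arXiv:1801.05801.

[DG18] A. Dudko and R. Grigorchuk, *On diagonal actions of branch groups and the corresponding characters*, J. Funct. Anal. 274 (2018); arXiv:1412.5476.

[DG23] A. Dudko and R. Grigorchuk, *Characters and IRS's on branch groups and embeddings into hyperfinite factor*, arXiv:2312.13124.

[FM] J. Feldman and C. C. Moore, *Ergodic equivalence relations, cohomology, and von Neumann algebras. II*, Trans. Amer. Math. Soc. 234 (1977), 325–359.

[KR] R. Kadison and J. Ringrose, *Fundamentals of the Theory of Operator Algebras, Vol. II*, Academic Press, 1986.

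[Ma] G. W. Mackey, *On induced representations of groups*, Amer. J. Math. 73 (1951), 576–592.

[MvN] F. J. Murray and J. von Neumann, *On rings of operators. IV*, Ann. of Math. 44 (1943), 716–808.
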